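\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\Det}{\operatorname{Det}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\per}{{\rm per}}

\begin{document}

\title{Matter $\beta\gamma$ CFT at All Genera, Flat Surfaces and Noncritical String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the integrand of the bosonic string with a commuting matter $\beta\gamma$ CFT of integer or half-integer weight $\lambda\neq1$, at every genus and for an arbitrary transverse CFT. Vertex operators are constructed at all mass levels. The field $\gamma$ makes the world sheet a flat surface with cone points, and the logarithm of its size is the non-compact coordinate of the bosonized theory. We show that the $\beta\gamma$ and ghost path integrals together give the Lebesgue measure in the edge vectors of this surface, times an explicit Gamma function for each insertion. The same measure governs the Linear Dilaton string. This gives the exact relation between the two theories: they differ by screening operators and, beyond tree level, by a delta function on the Jacobian. The two models without transverse matter, $\lambda=2$ and $\lambda=-1$, compute the Masur--Veech volumes of strata of abelian and quadratic differentials.
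\end{abstract}

\maketitle

{\it Introduction.} ---
The commuting $\beta\gamma$ system of weights $(\lambda,1-\lambda)$ can be written in terms of two scalars, $\gamma=e^{\phi-\chi}$ and $\beta=e^{-\phi+\chi}\partial\chi$ \cite{FMS}. Kim proposed to use it as matter, in place of the two longitudinal directions of a string \cite{Kim1}. This generalizes the non-relativistic string of Gomis and Ooguri, which has $\lambda=1$ \cite{GO}. In \cite{Kim2} he argued that a subsector $p^-=0$ of the two scalars reproduces the $\beta\gamma$ CFT and contains a non-compact coordinate, and he identified the bosonized string with a noncritical Linear Dilaton string \cite{Cham}. That comparison concerns zero modes, Hamiltonians and energy momentum tensors. It leaves open the vertex operators and interactions for general $\lambda$.

Later work on these strings mostly keeps $\lambda=1$; see for example \cite{FV}. The $\beta\gamma$ Fock spaces of general weight were analyzed as Virasoro modules in \cite{FF}, and correlators on the sphere were studied recently in \cite{LRR}. The closest precedent for our result is the equality of the Polyakov and light-cone measures \cite{DG}, together with its noncritical version \cite{BIM}. There the world sheet is built from an ordinary one-form with simple poles. The ghost determinant on a sphere with cone points was computed in \cite{MP}. We know of no computation of the amplitudes for general $\lambda$.

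In this letter we determine their integrand at every genus. The result, equation (\ref{main}), identifies the string measure with the period measure on moduli spaces of flat surfaces \cite{MV,Veech,NS}. It turns the correspondence of \cite{Kim2} into the identity (\ref{relation}) between interacting theories, and shows where that correspondence has to be corrected. The derivation uses two known tools. One is the higher genus bosonization theorem \cite{Bos}. The other is a product formula for determinants of periods \cite{Product}, which we prove in the form we need, including its constant.

\medskip
{\it Vertex operators.} ---
Let $k=1-\lambda$ be the weight of $\gamma$. We take $2k$ to be a nonzero integer. For half-integer $k$, a spin structure is part of the world sheet data. The remaining matter is any CFT of central charge $c$, which we call transverse. Anomaly cancellation requires
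\begin{equation}
c=12(2-k)(1+k)\ ,\qquad\text{and we put}\quad q=k(k-1)=2-\frac{c}{12}\ .
\end{equation}

For integer $m$, consider $V_{m,j}=e^{-m\phi+j(\phi-\chi)}$, with its antiholomorphic copy understood. Near this operator $\gamma=\gamma_*z^m+\cdots$. In the original variables it is $\delta(\gamma)\cdots\delta(\partial^{m-1}\gamma)\,\gamma_*^{\,j}$ for $m\geq0$, and $\delta(\beta)\cdots\delta(\partial^{-m-1}\beta)\,\gamma_*^{\,j}$ for $m<0$. Its weight is $h=j(k+m)-km-m(m-1)/2$. We trade $m$ and $j$ for
\begin{equation}
\alpha=\frac mk\ ,\qquad \theta=1+\alpha\ ,\qquad j=\frac{1-\varepsilon}{k}+\frac m2\ ,
\label{param}
\end{equation}
so that $h=\theta(1-\varepsilon)-q\alpha/2$. For a transverse state $\Psi$ of weights $(\Delta,\Delta)$, the condition $h+\Delta=1$ becomes
\begin{equation}
\theta\,\varepsilon=\Delta+\frac{c\,\alpha}{24}\ .
\label{shell}
\end{equation}
If $\Psi$ is primary, $V_{m,j}\Psi$ is then a physical vertex operator.

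Other states can be dressed in the spirit of the DDF construction \cite{DDF}. The one-form $\omega=\gamma^{1/k}$ behaves as $\omega_*z^{\theta-1}(1+O(z))dz$. If $\theta\neq0,-1,-2,\dots$, termwise integration gives a unique coordinate $u=z+O(z^2)$ in which
\begin{equation}
\omega=\omega_*\,u^{\theta-1}du\ .
\end{equation}
The Taylor coefficients of $u$ are polynomials in those of $\gamma/\gamma_*$. Let $\Psi^u$ be the state $\Psi$ inserted in the coordinate $u$. It is a finite sum of states $L_{n_1}\cdots L_{n_r}\Psi$ with all $n_i>0$, multiplied by such polynomials, and similarly on the antiholomorphic side. Only modes of $\gamma$ occur, so there is no ordering ambiguity.

The delta functions, $\gamma_*$ and $u$ are all unchanged under $z\to z+O(z^2)$. Hence $V_{m,j}\Psi^u$ is primary. Under a rescaling of $z$ it has weight $h+\Delta$. It is therefore physical whenever (\ref{shell}) holds, at any mass level. For $\theta=0,-1,\dots$ we consider only primary $\Psi$.

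Now insert $n$ such operators at points $x_i$ of a surface $\Sigma$ of genus $g$, with $N=2g-2+n>0$. The integral over $\beta$ imposes $\bar\partial\gamma=0$. We integrate over the solutions which have order exactly $m_i$ at $x_i$ and simple zeros elsewhere. There are $n'=k(2g-2)-\sum m_i$ such extra zeros.

The operator $V_{1,1}=\delta^2(\gamma)|\partial\gamma|^2=|e^{-\chi}|^2$ is the screening operator, and its integral counts zeros. So the amplitude equals $1/n'!$ times the amplitude with $n'$ additional insertions of $V_{1,1}$, each with $\Psi=1$. This way of restoring the zeros of $\gamma$ is familiar from \cite{FL}. The two scalars by themselves describe only $n'=0$, since $e^{\phi-\chi}$ has no zeros away from the insertions. From now on the screening operators are counted among the $n$ insertions. Then
\begin{equation}
\sum_i\alpha_i=2g-2\ ,\qquad \sum_i\theta_i=N\ .
\label{sumrule}
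\end{equation}

\medskip
{\it Non-compact coordinate and flat surfaces.} ---
The metric $|\omega|^2$ is flat, with a cone of angle $2\pi\theta_i$ at $x_i$. The form $\omega$ is multivalued, with unitary holonomy $\rho$.

The total theory is Weyl invariant, and we use the Arakelov metric $\hat g$ as reference. Let $\Omega$ be the Arakelov volume form of total mass one (the round form for $g=0$). The symmetric Green function $G$ obeys $\Box\log G(\cdot,y)=2\pi(\delta_y-\Omega)$ and $\int\log G(\cdot,y)\,\Omega=0$. The metric $\hat g$ is fixed by requiring $G(x,y)$ to approach the distance as $x\to y$. Its curvature $\hat R$ is proportional to $\Omega$. All local coordinates are normalized to unit length in $\hat g$ at their origin.

Write $G_{ij}=G(x_i,x_j)$, and let $\omega_i$ be the leading coefficient of $\omega$ at $x_i$. Then $|\omega|^2=e^{2\sigma}\hat g$, with
\begin{equation}
\sigma=s+\sum_i\alpha_i\log G(\cdot,x_i)\ ,\qquad |\omega_i|=e^s\prod_{j\neq i}G_{ij}^{\alpha_j}\ .
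\label{sigma}
\end{equation}
The constant $s$, the zero mode of $k^{-1}\log|\gamma|$, ranges over the real line. It is the non-compact coordinate, and it is present in every sector.

We define the transverse correlator on the flat surface by
\begin{equation}
\Big\langle\prod_i\Psi_i\Big\rangle_\omega=e^{-\frac{c}{12}(2g-2)s}\prod_i|\omega_i|^{-2\varepsilon_i}\,\Big\langle\prod_i\Psi_i^{u_i}\Big\rangle_{\hat g}\ .
\label{flat}
\end{equation}
For $\theta_i\neq0$ this is the usual correlator on a cone. Indeed, put $w_i=\omega_i^{1/\theta_i}u_i$ and replace $\sigma$ by a constant on the small discs $|w_i|<\delta$. After a partial integration the Weyl anomaly is
\[
\frac{c}{24\pi}\int\!\sqrt{\hat g}\,\big(\partial_a\sigma\partial^a\sigma+\hat R\sigma\big)=-\frac c{12}\sum_i\alpha_i\Big(s+\frac{\log|\omega_i|}{\theta_i}\Big)\ ,
\]
as $\delta\to0$, up to a term depending only on $\delta$ and the angles. Passing from $u_i$ to $w_i$ gives a further factor $|\omega_i|^{-2\Delta_i/\theta_i}$. By (\ref{shell}) these combine into (\ref{flat}). For $\theta_i=0$ the surface ends in a half-infinite cylinder, and $\varepsilon_i$ is conjugate to the logarithm of its circumference.

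Call $x_i$ a {\it vertex} if $\theta_i>0$, and a {\it hole} otherwise. By (\ref{sumrule}) there is at least one vertex. Choose a cell decomposition of $\Sigma$ with these vertices, in which each hole lies inside a face of its own. The other faces are called closed. The edge vectors $z_e=\int_e\omega$ add up to zero around each closed face, with phases given by the holonomy. Subject to these conditions, they are local coordinates on the space of $(\Sigma,x_i,\omega)$ with fixed angles and holonomy \cite{Veech,BCGGM}. The period measure is
\begin{equation}
dV_\per=\prod_e d^2z_e\prod_{f\ {\rm closed}}\delta^2\Big(\sum_{e\subset\partial f}({\rm phase})\,z_e\Big)\ ,
\label{period}
\end{equation}
where $d^2z=d\,{\rm Re}z\;d\,{\rm Im}z$. It is a Reidemeister torsion, so it does not depend on the decomposition. Define the leg factors
\begin{equation}
\ell(\theta)=|\Gamma(\theta)|\quad\text{at a vertex}\ ,\qquad \ell(\theta)=\frac{2\pi}{|\Gamma(1-\theta)|}\quad\text{at a hole}\ .
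\end{equation}

{\it Our main result is that the integrand of the $\beta\gamma$ string, as a measure on the space of $(\Sigma,x_i,\gamma)$, is}
\begin{equation}
\boxed{\ I_{\beta\gamma}=(2\pi|k|)^{2-2g}\,\prod_{i=1}^n\ell(\theta_i)^{-2}\;\Big\langle\prod_{i=1}^n\Psi_i\Big\rangle_\omega\,dV_\per\ .\ }
\label{main}
\end{equation}
The normalization of the determinants is specified below. All dependence on the moduli, apart from the transverse correlator, has become Lebesgue measure.

If the holonomy is trivial and there are no holes, one delta function in (\ref{period}) is redundant. The path integral then has a matching unconstrained zero mode of $\beta$, and both sides of (\ref{main}) contain the same factor $\delta^2(0)$. We derive (\ref{main}) as an identity of norms on a determinant line, which covers this case too.

\medskip
{\it Ghost and matter path integrals.} ---
For a holomorphic line bundle $L$, put $\Det L=\det H^0(L)\otimes\det H^1(L)^{-1}$. A metric on $L$ defines the Quillen norm on this line, whose square is the squared $L^2$ norm divided by $\det'\bar\partial^\dagger\bar\partial$. A commuting first order system contributes this squared norm to the measure. An anticommuting system contributes its inverse.

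A metric is called admissible if its curvature is proportional to $\Omega$. Examples are the powers of the canonical bundle $K$ with the metric $\hat g$, and $\cO(x)$ with $|1|=G(\cdot,x)$. We use two facts.

(i) Multiplying all lengths in $L$ by $t$ multiplies the Quillen norm by $t^{\deg L+1-g}$.

(ii) For admissible $L$, the natural isomorphism $\Det L\cong\Det L(-x)\otimes L_x$ is an isometry, up to a constant depending only on the genus and the degree. This is the bosonization theorem \cite{Bos}. We normalize the determinants so that the constant is one.

Delta function insertions along $E=\sum m_ix_i$ replace $L$ by $L(-E)$. They induce on $\Det L(-E)$ the norm obtained from $\Det L$ by dividing out the constrained Taylor coefficients, taken in unit frames. In the admissible metric, subtracting $m_jx_j$ divides lengths at $x_i$ by $G_{ij}^{m_j}$. Applying (ii) one point at a time therefore gives
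\begin{equation}
\|\cdot\|_{\rm inserted}=\prod_{i<j}G_{ij}^{-m_im_j}\,\|\cdot\|_{\rm admissible}\ .
\label{insert}
\end{equation}
The ghost insertions are the case $L=T=K^{-1}$ and $E=D=\sum x_i$.

The constraint $\bar\partial\gamma=0$ couples the moduli to $\gamma$. Its linearization is the complex $T(-D)\to K^k(-E)$, in which a vector field $v$ is sent to the Lie derivative of $\gamma$. Dividing by $k\gamma$ turns it into
\begin{equation}
\nabla:\ T(-D)\longrightarrow\cO\ ,\qquad\nabla v=\frac{d(v\omega)}{\omega}\ .
\label{complex}
\end{equation}
Explicitly, a deformation is a Beltrami differential $\mu$ and a function $f$, with $\delta\omega=f\omega+\mu\,\omega$. The constraint $d(\delta\omega)=0$ reads $\bar\partial f=\nabla\mu$, and diffeomorphisms give $(\mu,f)=(\bar\partial v,\nabla v)$. So the first cohomology of (\ref{complex}) is the tangent space to the solutions, and the periods of $\delta\omega$ are the variations $\delta z_e$. The second cohomology vanishes except in the case with $\delta^2(0)$ mentioned above.

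The determinant of this cohomology is the line
\[
\cD=\Det\cO\otimes\big(\Det T(-D)\big)^{-1}\ .
\]
A norm on $\cD$ defines a measure, namely its square. Let $\|\cdot\|_Q$ be the Quillen norm on $\cD$, including the ghost insertions. The $\beta\gamma$ and ghost path integrals give $\|\cdot\|_Q^2$ times three factors.

First, multiplication by $k\gamma$ maps $\cO$ to the admissible bundle $K^k(-E)$ and scales lengths by $|k|e^{ks}$. By (i) this gives $|k|^{2-2g}e^{-k(2g-2)s}$. Second, the delta functions give, by (\ref{insert}) and (\ref{sigma}),
\[
\prod_{i<j}G_{ij}^{-2k^2\alpha_i\alpha_j}=e^{k^2(2g-2)s}\prod_i|\omega_i|^{-k^2\alpha_i}\ .
\]
Third, the factors $|\gamma_*|^{2j}$ give $\prod_i|\omega_i|^{2-2\varepsilon_i+k^2\alpha_i}$, by (\ref{param}). The product of the three is
\begin{equation}
|k|^{2-2g}\,e^{q(2g-2)s}\prod_i|\omega_i|^{2-2\varepsilon_i}\ .
\label{three}
\end{equation}
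We include the transverse correlator and use $q=2-c/12$ and (\ref{flat}). This gives
\begin{equation}
I_{\beta\gamma}=|k|^{2-2g}\Big\langle\prod_i\Psi_i\Big\rangle_\omega\,\|\cdot\|_0^2\ ,\qquad
\|\cdot\|_0=e^{(2g-2)s}\prod_i|\omega_i|\;\|\cdot\|_Q\ .
\label{reduced}
\end{equation}
The norm $\|\cdot\|_0$ does not refer to $k$. Equation (\ref{main}) now follows from
\begin{equation}
\|\cdot\|_\per=(2\pi)^{g-1}\prod_i\ell(\theta_i)\;\|\cdot\|_0\ ,
\label{key}
\end{equation}
where $\|\cdot\|_\per^2=dV_\per$. We prove (\ref{key}) in the next two sections, for arbitrary real angles obeying (\ref{sumrule}) and arbitrary unitary holonomy.

\medskip
{\it Determinant of periods.} ---
It is convenient to generalize (\ref{complex}). Let $\nabla:L\to LK(D)$ be any connection with unitary holonomy and simple poles on $D$, with real residues $\theta_i$. Then $\deg L=-\sum\theta_i$. Equation (\ref{complex}) is the case $L=T(-D)$.

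We now allow $x_i$ to be called a vertex whenever $\theta_i\neq0,-1,\dots$, and a hole whenever $\theta_i\neq1,2,\dots$. We always keep at least one vertex. The complex $L\to LK(D)$ then computes the cohomology of $\Sigma$ minus the holes, relative to the vertices, with coefficients in the horizontal sections \cite{Deligne}. So (\ref{period}), written in horizontal frames of unit length, defines a norm $\|\cdot\|_\per$ on $\cD(L)=\Det LK(D)\otimes(\Det L)^{-1}$.

Suppose that $D$ is the set of zeros and poles of a meromorphic function $F$. Suppose also that these are all simple, and that $\nu=dF/F$ has simple zeros $p_1,\dots,p_N$. The residues of $\nu$ are $r_i=\pm1$. Multiplication by $\nu$ embeds $L$ in $LK(D)$, with quotient supported at the $p_a$. Hence $\cD(L)\cong\bigotimes_a(LK)_{p_a}$. For an element $\zeta=\bigotimes_a\zeta_a$ we claim that
\begin{equation}
\|\zeta\|_\per=(2\pi)^{g-1}\prod_i\ell(\theta_i)\,\prod_a\frac{|\zeta_a|}{|\nu'(p_a)|^{1/2}}\ .
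\label{product}
\end{equation}
Each factor in the last product is independent of the local coordinate. This is a form of the product formula of \cite{Product}, and the method of proof, a difference equation followed by stationary phase, comes from that literature.

Let $R$ be the ratio of the left side of (\ref{product}) to the right side. We first assume that no $\theta_i$ is an integer.

{\it Step 1: $R$ does not depend on which points are called holes.} To turn a hole into a vertex, join it to an old vertex by a new edge and close its face. The new closure condition contains the new edge with a coefficient of modulus $|1-e^{2\pi i\theta}|$. So $\|\cdot\|_\per$ is divided by $|2\sin\pi\theta|$. By the reflection formula for $\Gamma$, so is $\ell(\theta)$.

{\it Step 2: $R$ is unchanged under $L\to L(-x_i)$.} Treat all points as vertices. The replacement sends $\theta_i$ to $\theta_i+1$. The quotient of the old complex by the new one is $L_{x_i}\to(LK(D))_{x_i}$. On it $\nabla$ acts as $\theta_i$ and $\nu$ acts as $\pm1$. The first map identifies the two cohomologies, and the second identifies the two elements $\zeta$. So the left side of (\ref{product}) is multiplied by $|\theta_i|$. So is the right side, because $\Gamma(\theta+1)=\theta\,\Gamma(\theta)$.

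{\it Step 3: $R=1$.} By Step 2 we may assume $\deg L>2g-2$, so that $H^1(L)=H^1(LK(D))=0$. Let $v_1,\dots,v_M$ be a basis of $H^0(L)$, where $M=1-g-\sum\theta_i$. Choose $\varphi_a\in H^0(LK(D))$ with $\varphi_a(p_b)=\delta_{ab}\zeta_a$. Then
\[
\zeta=(\nu v_1\wedge\cdots\wedge\nu v_M\wedge\varphi_1\wedge\cdots\wedge\varphi_N)\otimes(v_1\wedge\cdots\wedge v_M)^{-1}\ .
\]

For a positive integer $t$, let $L_t=L(-t\,{\rm div}F)$. It has residues $\theta_i+tr_i$, and the same ratio $R$ by Step 2. Multiplication by $F^t$ identifies $(L,\nabla+t\nu)$ with $(L_t,\nabla)$, and sends $\zeta$ to $\zeta_t=\bigotimes_aF(p_a)^t\zeta_a$. Replacing each $\nu v_b$ above by $(\nabla+t\nu)v_b$ multiplies the wedge product by $t^M(1+O(1/t))$. In terms of cohomology classes this says
\begin{equation}
\zeta_t=t^{-M}\big(1+O(1/t)\big)\,[F^t\varphi_1]\wedge\cdots\wedge[F^t\varphi_N]\ .
\label{zetat}
\end{equation}

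Take the zeros of $F$ as vertices and its poles as holes. The function $\log|F|$ has nondegenerate saddles at the $p_a$. For a generic gradient flow, the two lines descending from $p_a$ form an arc $C_a$ with both ends at zeros of $F$. These arcs cut $\Sigma$ into discs, each containing one pole. There are no closed faces, so the period norm of the wedge in (\ref{zetat}) is $|\det\int_{C_a}F^t\varphi_b|$.

The integrals converge for large $t$, and $|F|$ has its unique maximum on $C_a$ at $p_a$. Laplace's method gives
\[
\Big|\int_{C_a}F^t\varphi_b\Big|=|F(p_a)|^t\bigg[\delta_{ab}\Big(\frac{2\pi}{t}\Big)^{1/2}\frac{|\zeta_a|}{|\nu'(p_a)|^{1/2}}+O(1/t)\bigg]\ .
\]
Hence the left side of (\ref{product}) for $L_t$ is asymptotic to
\begin{equation}
(2\pi)^{N/2}\,t^{-M-N/2}\prod_a\frac{|F(p_a)^t\zeta_a|}{|\nu'(p_a)|^{1/2}}\ .
\label{asym}
\end{equation}

On the right side, Stirling's formula gives $\ell(\theta_i+tr_i)\sim\sqrt{2\pi}\;t^{\theta_i-1/2}(t/e)^{tr_i}$, both at zeros and at poles. Since $\sum r_i=0$, the product of the leg factors is asymptotic to $(2\pi)^{n/2}t^{1-g-M-n/2}$. Together with $(2\pi)^{g-1}$ this reproduces (\ref{asym}). So the ratio tends to one as $t\to\infty$. It is independent of $t$, and therefore $R=1$.

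{\it Step 4: integer residues.} Replace $\nabla$ by $\nabla+\eta\nu$, with $\eta$ small and real. The holonomy stays unitary because $\nu$ has imaginary periods, and for $\eta\neq0$ no residue is an integer. The conditions on vertices and holes hold for all small $\eta$, including $\eta=0$. So the comparison with cellular cochains holds for the whole family, and the induced identification of determinant lines is continuous in $\eta$. Both sides of (\ref{product}) are thus continuous, and we let $\eta\to0$. This proves (\ref{product}).

\medskip
{\it Equality of the measures.} ---
Equation (\ref{key}) is a statement about one surface at a time, and we are free to mark additional regular points $y$, with $\theta=1$. Such a point tensors $\cD$ with $T_y$. In (\ref{period}) it adds an edge ending at $y$, and in $\|\cdot\|_0$ it adds a ghost insertion and a factor $|\omega(y)|$. On both sides the new factor is the flat length on $T_y$, and $\ell(1)=1$.

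We may therefore assume that $F$ exists. To construct it, choose a section of a line bundle of large degree whose zeros are simple and include the $x_i$, and divide it by a generic section. Then mark all zeros and poles of the quotient.

Apply (\ref{product}) to $L=T(-D)$, for which $LK(D)=\cO$, with all $\zeta_a=1$. In a unit horizontal frame, $|\zeta_a|=|\omega(p_a)|$. For some constant $\kappa$ we have $|\nu|=e^\kappa\prod_aG(\cdot,p_a)/\prod_iG(\cdot,x_i)$. Writing $G_{ia}=G(x_i,p_a)$ and $G_{ab}=G(p_a,p_b)$, we find
\begin{equation}
|\omega(p_a)|=e^s\prod_iG_{ia}^{\alpha_i}\ ,\qquad
|\nu'(p_a)|=e^\kappa\,\frac{\prod_{b\neq a}G_{ab}}{\prod_iG_{ia}}\ ,\qquad
1=|r_i|=e^\kappa\,\frac{\prod_aG_{ia}}{\prod_{j\neq i}G_{ij}}\ .
\end{equation}
Multiply the last product in (\ref{product}) by $\prod_i|r_i|^{1/2-\theta_i}=1$. The exponent of each $G_{ia}$ is then $\alpha_i+\frac12+(\frac12-\theta_i)=0$. Using (\ref{sumrule}), we are left with
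\begin{equation}
\prod_a\frac{|\omega(p_a)|}{|\nu'(p_a)|^{1/2}}=e^{Ns}\,e^{(3-3g-n)\kappa}\,\frac{\prod_{i<j}G_{ij}^{\alpha_i+\alpha_j+1}}{\prod_{a<b}G_{ab}}\ .
\label{perside}
\end{equation}

Next we compute the Quillen norm of the same element. Multiplication by $\nu$ maps $T(-D)$ onto $\cO(-\sum p_a)$, and scales admissible lengths by $e^\kappa$. By (i) this gives a factor $e^{(3-3g-n)\kappa}$. We apply (\ref{insert}) once to the points $p_a$ and once to the ghost insertions, and obtain
\begin{equation}
\|\zeta\|_Q=e^{(3-3g-n)\kappa}\,\frac{\prod_{i<j}G_{ij}}{\prod_{a<b}G_{ab}}\ .
\end{equation}
By (\ref{sigma}), $e^{(2g-2)s}\prod_i|\omega_i|=e^{Ns}\prod_{i<j}G_{ij}^{\alpha_i+\alpha_j}$. Hence $\|\zeta\|_0$ equals (\ref{perside}). Comparison with (\ref{product}) proves (\ref{key}), and with it (\ref{main}).

As a check, take $g=0$ and four angles $\theta_i=1/2$, so that $\omega=\omega_0\,dz/\sqrt{z(z-1)(z-x)}$. From (\ref{reduced}),
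\[
\|\cdot\|_0^2=\frac{|\omega_0|^2\,d^2\omega_0\,d^2x}{|x(1-x)|^2}\ .
\]
Join the four points by a chain of three edges. The closure condition is $2z_1\pm2z_3=0$, so $dV_\per=\frac14d^2z_1d^2z_2$. Up to phases, $z_1=2\omega_0\mathsf K(x)$ and $z_2=2\omega_0\mathsf K(1-x)$, where $\mathsf K$ is the complete elliptic integral. By Legendre's relation, the Wronskian of the two integrals is $\pm\pi/(4x(1-x))$. So $dV_\per=(\pi^2/4)\|\cdot\|_0^2$. Equation (\ref{key}) gives the same constant, $(2\pi)^{-2}\Gamma(1/2)^8=\pi^2/4$.

\medskip
{\it Application.} ---
We first compare with the Linear Dilaton string. In null coordinates its longitudinal action is
\begin{equation}
S=\frac1{4\pi}\int\!\sqrt{\hat g}\,\Big(2\,\partial_a\Phi\,\partial^a\sigma+\hat R\,(\Phi+q\,\sigma)\Big)\ ,
\end{equation}
with central charge $2+12q=26-c$. Here $c$ and the angles may be any real numbers subject to (\ref{sumrule}). The operator $e^{-\alpha\Phi+2(1-\varepsilon)\sigma}$ has the same weight $h$ as $V_{m,j}$. We multiply it by $\Psi^u$, with $u$ defined by the metric $e^{2\sigma}\hat g$.

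We integrate $\Phi$ along the imaginary direction. Its zero mode imposes (\ref{sumrule}), and we strip off that delta function. Its other modes force $\sigma$ to take the form (\ref{sigma}). What remains is
\begin{equation}
I_{\rm LD}=e^{q(2g-2)s}\prod_i|\omega_i|^{2-2\varepsilon_i}\,\Big\langle\prod_i\Psi_i^{u_i}\Big\rangle_{\hat g}\;\frac{{\rm Area}(\hat g)}{\det'(-\Box)}\;ds\;dV_{\rm ghost}\ .
\label{LD}
\end{equation}
The first two factors agree with (\ref{three}), and the determinant is the one in the Quillen norm on $\Det\cO$. The measure $\|\cdot\|_Q^2$ contains in addition the phase $\vartheta$ of $\omega$, and a delta function of the class $[\nabla\mu]\in H^1(\cO)$.

This class is the variation of the holonomy. Indeed, if $\rho$ is allowed to vary, $f$ acquires constant imaginary periods. Then $\bar\partial f=\nabla\mu$ says that $[\nabla\mu]$ is the $(0,1)$ part of the harmonic form with these periods. The $L^2$ volume on harmonic one-forms is the symplectic volume, which is a fixed multiple of the Haar measure $d\rho$ on the torus of holonomies. Therefore (\ref{key}) gives
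\begin{equation}
I_{\rm LD}\,d\vartheta=C\,\prod_i\ell(\theta_i)^{-2}\,\Big\langle\prod_i\Psi_i\Big\rangle_\omega\,d\rho\;dV_\per\ ,
\end{equation}
where $C$ depends only on $g$ and $n$. For positive angles, $d\rho\,dV_\per$ is Veech's measure on flat surfaces \cite{Veech,NS}, before dividing by rescalings and rotations.

The $\beta\gamma$ string keeps only those holonomies for which $\gamma$ is single valued. Let $\varrho$ be the holonomy of the flat degree zero bundle $K^k(-E)$, a point of the Jacobian. Then
\begin{equation}
I_{\beta\gamma}=C'\,\delta(\varrho)\,I_{\rm LD}\,d\vartheta\ ,\qquad\delta(\varrho)=\sum_{w\in H_1(\Sigma,\mathbb Z)}\varrho(w)\ ,
\label{relation}
\end{equation}
where $C'$ depends only on $g$, $n$ and $k$. This is the precise form of the correspondence proposed in \cite{Kim2}. At tree level the integrands agree, once the screening operators are inserted on the Linear Dilaton side. At higher genus, the Linear Dilaton integrand is only the term $w=0$ in a sum over windings.

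Two further consequences concern the discussion in \cite{Kim2}. On the cylinder $\gamma$ has winding number $k\theta$, so the subsector $p^-=0$ is $\theta=0$. By (\ref{sumrule}), its states have no amplitudes among themselves without screening operators. That subsector alone therefore cannot reproduce the interacting $\beta\gamma$ string. Also, with the vertex operators matched as above, (\ref{three}) and (\ref{LD}) contain the same running string coupling $e^{qs}$. The mismatch of couplings raised in \cite{Kim2} does not occur.

The cases $k=2$ and $k=-1$ are special. They have $c=0$ and need no transverse matter. For positive angles $\varepsilon_i=0$, and (\ref{flat}) equals one. The operator $|\gamma|^{2/k}$ is physical, and its integral is the flat area. We add it to the action with a coefficient $\mu_0>0$.

For $k=2$, take $m_i\geq-1$ with $\sum m_i=4g-4$, and restrict to the $\gamma$ which are not global squares. The restriction is automatic if some $m_i$ is odd. The area is quadratic in the $N$ complex periods, so the amplitude is
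\begin{equation}
\mathcal A_g=(4\pi)^{2-2g}\,\frac{N!}{\mu_0^{N}}\,\prod_i\Gamma\Big(1+\frac{m_i}2\Big)^{-2}\;V_\per({\rm area}\leq1)\ .
\end{equation}
The integer matrix of closure conditions has cokernel $\mathbb Z/2$. Hence $V_\per$ is one quarter of the Lebesgue measure in which the lattice $z_e\in\mathbb Z+i\mathbb Z$ has unit covolume. So $\mathcal A_g$ is an explicit multiple of the Masur--Veech volume of the stratum of quadratic differentials with orders $m_i$, which is finite \cite{MV,NS}.

For $k=-1$, take $m_i\leq0$ with $\sum m_i=2-2g$. Then $\omega=1/\gamma$ is an abelian differential with zeros of orders $-m_i$. After the factor $\delta^2(0)$ is removed, $V_\per$ is the Masur--Veech measure on the $N+1$ relative periods. The amplitude is
\begin{equation}
\mathcal A_g=(2\pi)^{2-2g}\,\frac{(N+1)!}{\mu_0^{N+1}}\,\prod_i\Gamma(1-m_i)^{-2}\;V_\per({\rm area}\leq1)\ .
\end{equation}

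\medskip
{\it Outlook.} ---
The general non-relativistic string is a sum over flat surfaces, with Lebesgue measure in their edges. The Linear Dilaton string is the same sum with the holonomy left free.

Equations (\ref{main}) and (\ref{relation}) are identities between integrands. With transverse matter, the integrals can have the usual divergences of bosonic strings at the boundary of moduli space. We have not studied these, nor possible contact terms where zeros of $\gamma$ collide. We have also not shown that our vertex operators exhaust the BRST cohomology. Finally, the supersymmetric models of \cite{Kim2} are not treated here. Extending our derivation to them calls for an analogue of (\ref{product}) on super Riemann surfaces.

\end{document}
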